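\documentclass[12pt,letterpaper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}

\title{Renegotiation in Repeated Cheap Talk:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A Sender repeatedly advises a Receiver whose interests differ from hers. Kivinen and Kuzmics have shown that weak renegotiation-proofness keeps the Receiver's payoff a fixed distance below his first best, whatever the discount factor. We give a short and elementary proof of their theorem in its full generality. The repeated game is handled by one recursive inequality, and the stage game by one lie: the Sender draws a second state from the prior and imitates it if she prefers the action it calls for. The proof gives a formula for the bound and does not need the Receiver's optimal actions to differ across states.
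\end{abstract}

\section{Introduction}

A decision-maker who consults the same expert year after year has an obvious way to keep her honest: he can threaten to stop listening. If both are patient, such a threat can overcome the conflict of interest that limits communication in the one-shot game of \citet{crawford82}. But ignoring the expert also hurts the decision-maker. When the time comes to do so, both may prefer to forget the lie and start afresh.

\citet{kk25}, henceforth KK, show that this possibility is costly to the decision-maker (the Receiver). They study the weakly renegotiation-proof (WRP) equilibria of an infinitely repeated cheap talk game with compact state and action spaces. Suppose that each state has its own unique Receiver-optimal action, and that the expert (the Sender) would sometimes lie if she were believed. Their main theorem says that the Receiver's WRP payoffs are then bounded away from his full information payoff, uniformly in the discount factor.

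In this paper we give a simpler proof of that theorem (Theorem \ref{thm:main}). The economic reasoning is that of KK. If the Receiver is close to his first best, the Sender gets little more than her payoff from truth-telling. Yet a punishment that costs the Receiver little must leave the Sender able to gain by lying. To make this precise, KK extend a characterization of WRP payoffs to infinite games, reduce the stage game to truthful strategies, and prove a continuity lemma by means of weak compactness and finite coverings of the state space.

We avoid all of these steps by working with linear inequalities. First, a linear inequality between the Sender's best deviation payoff and the Receiver's payoff passes directly from the stage game to every WRP equilibrium (Lemma \ref{lem:linear}). Second, one explicit lie supplies the inequality we need. The Sender privately draws a second state from the prior and behaves as she would in one of the two states, choosing the one whose Receiver-optimal action she likes better. No set of states is imitated with more than twice its prior probability. So if the Receiver's actions are nearly optimal on average, they are also nearly optimal on average for the imitated state, and the lie achieves nearly what it is meant to.

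After a review of earlier work, Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the theorem. Section \ref{sec:application} applies the method to a binary game, where it gives the exact bound. Section \ref{sec:disc} compares the two proofs and considers weaker monitoring, and Section \ref{sec:concl} concludes. The complete proofs are in Appendix \ref{app:proofs}. They rely on no result from the papers we cite.

\subsection{Related literature}

The closest paper is KK, which contains the only earlier proof of the theorem that we know of. We take from it the model, the statement, and the plan of bounding the Sender's payoff from both sides. Our inequalities \eqref{eq:upper} and \eqref{eq:lower} are linear counterparts of the two conclusions of KK's Lemma 6. The proof of that lemma also uses the Receiver's regret, and deviations that imitate other states appear there and in their Lemma 5.

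Weak renegotiation-proofness is due to \citet{maskin89}. Their Theorem 1 gives a necessary condition for WRP payoffs in finite games, which KK's Lemma 4 extends to infinite games. Our Lemma \ref{lem:linear} is a consequence of that condition (see Remark \ref{rem:FM}). Our contribution here is that this consequence has a direct proof of a few lines and is all that the theorem requires. The correction by \citet{gunther19} concerns the sufficient conditions of \citet{maskin89}, which play no role here.

Our tools have familiar antecedents. Bounding an extreme equilibrium payoff in terms of itself goes back at least to \citet{shaked84}, and \citet{fudenberg94} bound equilibrium payoffs of repeated games one linear direction at a time. Deviations based on fictitious types drawn from the prior are common in work on the price of anarchy in Bayesian games \citep{syrgkanis12,roughgarden17}. Finally, inequality \eqref{eq:pointwise} bounds a continuous function by a small constant plus a multiple of a penalty, as in the usual proof of the approximation theorem of \citet{korovkin60}.

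\section{Model} \label{sec:model}

The model is that of KK. We describe the stage game, its repetition, and the solution concept, and then state our one preliminary result.

\subsection{The Stage Game}

The state space $\Theta$ and the action space $A$ are compact and metrizable, and the message space is $M=\Theta$. A state $\theta$ is drawn from a Borel prior $\mu_0$ with full support. The Sender (she) sees the state and sends a message. The Receiver (he) sees the message and takes an action $a$. The utilities $u_S(a,\theta)$ and $u_R(a,\theta)$ are continuous on $A\times\Theta$, and hence bounded.

Behavioral strategies are measurable maps $\sigma:\Theta\to\Delta(M)$ and $\rho:M\to\Delta(A)$, where $\Delta(X)$ is the set of Borel probability measures on $X$. We write $(\rho\circ\sigma)(\theta)$ for the resulting distribution of the action in state $\theta$, and $u_i(\sigma,\rho)$ for the ex-ante expected payoff of player $i\in\{S,R\}$.

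The truthful strategy is $\tau(\theta)=\theta$. The believing strategy $\beta$ answers message $m$ with an action that maximizes $u_R(\cdot,m)$. Thus $u_R(\tau,\beta)$ is the Receiver's first best.

\subsection{The Repeated Game}

The stage game is played in periods $t=0,1,2,\dots$, with states drawn independently from $\mu_0$. At the end of period $t$ both players observe $\sigma^t$ and $\rho^t\circ\sigma^t$, and a history is a finite sequence of such observations. A repeated game strategy profile assigns a stage game profile $(\sigma_h,\rho_h)$ to every history $h$. Given a discount factor $\delta\in(0,1)$, player $i$'s payoff is
\[
v_i=(1-\delta)\sum_{t=0}^\infty \delta^t u_i(\sigma^t,\rho^t).
\]
We denote by $v_i(h)$ the continuation payoff, normalized in the same way, after history $h$, whether or not $h$ is on the path of play.

\subsection{Weak Renegotiation-Proofness}

A strategy profile is a subgame perfect equilibrium if neither player has a profitable deviation after any history.

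\begin{definition}[\citealp{maskin89}] \label{def:wrp}
A subgame perfect equilibrium is \emph{weakly renegotiation-proof (WRP)} if, for all histories $h$ and $h'$,
\[
v_S(h)\ge v_S(h') \quad\mbox{or}\quad v_R(h)\ge v_R(h').
\]
\end{definition}

That is, the players never both strictly prefer one continuation of the equilibrium to another. The following lemma is the only place where we use this property, or indeed any equilibrium condition.

\begin{lemma} \label{lem:linear}
Let $k\ge0$ and $c\in\mathbb{R}$ be such that every stage game profile $(\sigma,\rho)$ satisfies
\[
\sup_{\sigma'}u_S(\sigma',\rho)\ \ge\ c+k\,u_R(\sigma,\rho).
\]
Then, for every $\delta\in(0,1)$, every WRP equilibrium payoff profile satisfies $v_S\ge c+k\,v_R$.
\end{lemma}

The proof is in Appendix \ref{app:lemma}. The idea is that the players rank the continuations of a WRP equilibrium in opposite orders. An inequality that links their payoffs at each history therefore also links the Sender's worst continuation payoff to the Receiver's best.

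\begin{remark} \label{rem:FM}
The necessary condition of \citet{maskin89} asks for a stage game profile with $u_R(\sigma,\rho)\ge v_R$ and $\sup_{\sigma'}u_S(\sigma',\rho)\le v_S$. Lemma \ref{lem:linear} would follow from the existence of such a punishment. It is easier to prove because no punishment has to be found.
\end{remark}

\section{Main Result} \label{sec:results}

We make two assumptions on preferences. The first pins down the believing strategy.

\begin{assumption}[Unique best response] \label{ass:unique}
For each state $x$, the action $\beta(x)$ is the only maximizer of $u_R(\cdot,x)$.
\end{assumption}

The second says that a Sender who is believed would sometimes like to lie.

\begin{assumption}[Conflict] \label{ass:conflict}
There are states $x$ and $y$ with $u_S(\beta(x),y)>u_S(\beta(y),y)$.
\end{assumption}

Both are implied by the assumptions of KK. Their Assumption 1 requires in addition that $\beta$ be one-to-one. Their Assumption 2 requires a set of states $y$ of positive probability, for each of which there is such an $x$. The following statement thus contains their Theorem 1.

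\begin{theorem} \label{thm:main}
Under Assumptions \ref{ass:unique} and \ref{ass:conflict} there is an $\eta>0$ such that, for every $\delta\in(0,1)$, every WRP equilibrium payoff profile $(v_S,v_R)$ satisfies
\[
v_R\le u_R(\tau,\beta)-\eta .
\]
\end{theorem}

The proof is in Appendix \ref{app:theorem}, and runs as follows. Measure both payoffs relative to $(\tau,\beta)$, and let $g>0$ be what the Sender gains against $\beta$ from the lie described in the Introduction. There is a constant $K>0$ such that replacing an action $\beta(x)$ by any other action changes the Sender's utility by at most $g/3$ plus $K$ times the Receiver's regret in state $x$. We average this bound once without the lie and once with it, and apply Lemma \ref{lem:linear} to the second average. The result is
\[
\tfrac23 g+2Kv_R\ \le\ v_S\ \le\ \tfrac13 g-Kv_R ,
\]
so that $\eta=g/(9K)$ will do.

\begin{remark}
The lie only involves behaving as the Sender's own strategy prescribes for some other state. It is available however she encodes her information, which is why we need no reduction to truthful strategies.
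\end{remark}

\section{Application: A Binary Game} \label{sec:application}

The constant $g/(9K)$ is chosen for convenience, but Lemma \ref{lem:linear} itself can be sharp. Consider the binary game of KK's Section 4.1. Here $\Theta=A=\{0,1\}$, and state $0$ has probability $\alpha\in(0,1)$. The Sender's utility is $a$. The Receiver's utility is $1$ if $a=\theta$ and $0$ otherwise.

\begin{proposition} \label{prop:binary}
In the binary game, for every $\delta\in(0,1)$, every WRP equilibrium satisfies
\[
v_R\le 1-\frac{\alpha(1-\alpha)}{2-\alpha}.
\]
\end{proposition}

The proof is in Appendix \ref{app:binary}. The bound is the one in KK's Proposition 1, which also shows that sufficiently patient players can come arbitrarily close to it.

\section{Discussion} \label{sec:disc}

\subsection{Relationship to the Original Proof}

KK derive the theorem from five lemmas. For the repeated game they use the necessity part of their Lemma 4. Its proof selects a continuation that is nearly worst for the Sender and, among those, nearly best for the Receiver, and then examines its first period in several cases. Lemma \ref{lem:linear} replaces this argument. It selects no continuation and involves no approximation.

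For the stage game KK use their Lemmas 1 and 5 to pass to truthful strategies, and their Lemma 2, proved with an infinite version of Kuhn's theorem, to realize repeated game payoffs in the stage game. We need neither step, because the lie works for every $\sigma$ and linear inequalities survive discounted averaging. Their Lemma 6 then obtains one estimate from weak compactness of a set of measures, and another from finer and finer coverings of $\Theta$, with a low-regret state chosen in each cell. We obtain both of our estimates by taking expectations in \eqref{eq:pointwise}. The saving arises because KK approximate the Sender's \emph{best} lie, which may concentrate on a null set of reports. Any profitable lie suffices, so we can choose one whose distribution is bounded by twice the prior.

\subsection{Weaker Monitoring}

KK point out that their theorem survives if the players observe only the realized state, message, and action. Our proof covers this case with the same $\eta$. Take strategies to be measurable in the history. The next history is now random, but an expected continuation payoff still lies between the infimum and the supremum of the continuation payoffs. Hence \eqref{eq:recursion} below still holds, and so does Lemma \ref{lem:linear}. The payoff profile $(v_S,v_R)$ is now an expected discounted average of stage game payoff profiles, so it still inherits \eqref{eq:upper}.

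\section{Conclusion} \label{sec:concl}

The Receiver's loss from renegotiation follows from two linear bounds on the Sender's payoff. Feasibility gives the upper bound, and her ability to imitate a randomly drawn state gives the lower one. Near the Receiver's first best the two are incompatible. Our argument only excludes payoffs; for the construction of WRP equilibria we refer the reader to \citet{maskin89} and KK.

\appendix

\section{Proofs} \label{app:proofs}

\subsection{Proof of Lemma \ref{lem:linear}} \label{app:lemma}

\begin{proof}
Fix a WRP equilibrium. Let $\underline v_S=\inf_h v_S(h)$ and $\overline v_R=\sup_h v_R(h)$, which are finite, and let $w=\underline v_S-k\,\overline v_R$. At every history $h$,
\begin{equation} \label{eq:recursion}
\begin{aligned}
v_S(h)&\ \ge\ (1-\delta)\sup_{\sigma'}u_S(\sigma',\rho_h)+\delta\,\underline v_S,\\
v_R(h)&\ \le\ (1-\delta)\,u_R(\sigma_h,\rho_h)+\delta\,\overline v_R .
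\end{aligned}
\end{equation}
The first line holds because the Sender can play any $\sigma'$ once and then return to her strategy. The second splits the Receiver's payoff into the current period and the rest. By \eqref{eq:recursion} and the hypothesis,
\begin{equation} \label{eq:same}
v_S(h)-k\,v_R(h)\ \ge\ (1-\delta)c+\delta w \qquad\mbox{for all } h.
\end{equation}

Now take any two histories $h$ and $h'$. By Definition \ref{def:wrp}, either $v_S(h)\ge v_S(h')$ or $v_R(h)\ge v_R(h')$. Applying \eqref{eq:same} at $h'$ in the first case and at $h$ in the second, we get
\[
v_S(h)-k\,v_R(h')\ \ge\ (1-\delta)c+\delta w .
\]
The infimum of the left side over $h$ and $h'$ is $w$. Hence $w\ge(1-\delta)c+\delta w$, that is, $w\ge c$. Therefore $v_S-k\,v_R\ge w\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{app:theorem}

\begin{proof}
The map $\beta$ is continuous: by Assumption \ref{ass:unique} and the continuity of $u_R$ its graph is closed, and $A$ is compact. Subtracting constants from the utilities, we may assume that $u_S(\tau,\beta)=u_R(\tau,\beta)=0$.

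\medskip
\noindent\emph{The lie.} Let $\theta$ and $\theta'$ be independent draws from $\mu_0$. Put $\hat\theta=\theta'$ if $u_S(\beta(\theta'),\theta)>u_S(\beta(\theta),\theta)$, and $\hat\theta=\theta$ otherwise. Since $\E\,u_S(\beta(\theta),\theta)=0$,
\[
g:=\E\,u_S(\beta(\hat\theta),\theta)=\E\max\bigl\{u_S(\beta(\theta'),\theta)-u_S(\beta(\theta),\theta),\,0\bigr\}.
\]
The last integrand is continuous, non-negative, and, by Assumption \ref{ass:conflict}, positive somewhere. As $\mu_0\otimes\mu_0$ has full support, $g>0$.

\medskip
\noindent\emph{A pointwise bound.} Let $z(a,x)=u_R(\beta(x),x)-u_R(a,x)\ge0$ be the Receiver's regret from action $a$ in state $x$. There is a $K>0$ such that
\begin{equation} \label{eq:pointwise}
\bigl|u_S(a,y)-u_S(\beta(x),y)\bigr|\ \le\ \tfrac13 g+K z(a,x)\qquad\mbox{for all } a\in A \mbox{ and } x,y\in\Theta .
\end{equation}
Indeed, only the triples $(a,x,y)$ at which the left side is at least $g/3$ matter, and they form a compact set. On this set $a\ne\beta(x)$, so the continuous function $z(a,x)$ is positive by Assumption \ref{ass:unique}, and hence bounded away from zero. As the left side is bounded, any large $K$ works.

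\medskip
\noindent\emph{Two expectations.} Fix any stage game profile $(\sigma,\rho)$. Let $Z(x)\ge0$ be the mean of $z(a,x)$ when $a$ is drawn from $(\rho\circ\sigma)(x)$, so that $\E Z(\theta)=-u_R(\sigma,\rho)$. Taking expectations in \eqref{eq:pointwise} with $x=y=\theta$ and $a$ drawn from $(\rho\circ\sigma)(\theta)$ gives
\begin{equation} \label{eq:upper}
u_S(\sigma,\rho)\ \le\ \tfrac13 g-K\,u_R(\sigma,\rho).
\end{equation}
Let $\hat\sigma$ be the strategy that, in state $\theta$, privately draws $\theta'$ and sends a message according to $\sigma(\hat\theta)$. It is a behavioral strategy by Fubini's theorem, as $\hat\theta$ is a Borel function of $(\theta,\theta')$. Under $(\hat\sigma,\rho)$, and given $(\theta,\theta')$, the action is drawn from $(\rho\circ\sigma)(\hat\theta)$. Taking expectations in \eqref{eq:pointwise} with $x=\hat\theta$ and $y=\theta$, and using $Z(\hat\theta)\le Z(\theta)+Z(\theta')$, gives
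\begin{equation} \label{eq:lower}
u_S(\hat\sigma,\rho)\ \ge\ g-\tfrac13 g-K\,\E Z(\hat\theta)\ \ge\ \tfrac23 g+2K\,u_R(\sigma,\rho).
\end{equation}

\medskip
\noindent\emph{Conclusion.} Let $(v_S,v_R)$ be a WRP payoff profile for some $\delta\in(0,1)$. It is an average of stage game payoff profiles, so \eqref{eq:upper} yields $v_S\le\frac13g-Kv_R$. By \eqref{eq:lower}, Lemma \ref{lem:linear} applies with $c=\frac23g$ and $k=2K$, and yields $v_S\ge\frac23g+2Kv_R$. Together these give $v_R\le-g/(9K)$. Since $g$ and $K$ depend only on the stage game, the theorem holds with $\eta=g/(9K)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:binary}} \label{app:binary}

\begin{proof}
Given $(\sigma,\rho)$, let $p_\theta$ be the probability of action $1$ in state $\theta$. Then
\[
u_S(\sigma,\rho)=\alpha p_0+(1-\alpha)p_1 \quad\mbox{and}\quad u_R(\sigma,\rho)=\alpha(1-p_0)+(1-\alpha)p_1 .
\]
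The sum is at most $2-\alpha$, so $v_S\le 2-\alpha-v_R$. By always behaving as in state $1$ the Sender obtains $p_1\ge (u_R(\sigma,\rho)-\alpha)/(1-\alpha)$, so Lemma \ref{lem:linear} gives $v_S\ge(v_R-\alpha)/(1-\alpha)$. Eliminating $v_S$ leaves $(2-\alpha)v_R\le(2-\alpha)(1-\alpha)+\alpha$, which is the stated bound.
\end{proof}

\end{document}
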